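\documentclass[reqno,11pt]{amsart}
\usepackage{geometry,amssymb,amsthm,mathtools}
\usepackage[colorlinks]{hyperref}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{Definition}{Definition}[section]
\newtheorem{Remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\W}{\mathcal W}
\newcommand{\LL}{\mathcal L}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[The ten martini problem for type I operators]{Resolvents, reflection
symmetry, and the ten martini problem for type I operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Ge, Jitomirskaya and You that the type I
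part of the spectrum of a one-frequency Schr\"odinger operator with a
non-constant even trigonometric potential is a Cantor set for every irrational
frequency. By an argument of Kotani type, an interval of spectrum would produce a
nonzero element of the rotation algebra that has summable coefficients, commutes
with the operator, and is odd under a reflection. A Wronskian identity at phase
zero forces this element to vanish. The proof uses neither reducibility nor small
divisor estimates, and it is the same in the subcritical, critical and
supercritical regimes.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The ten martini problem of Kac and Simon asked whether the almost Mathieu
operator, which is the case $v(x)=2\lambda\cos2\pi x$, $\lambda\neq0$, of
\begin{equation}\label{sch}
(H_xu)_n=u_{n+1}+u_{n-1}+v(x+n\alpha)u_n,\qquad n\in\Z,
\end{equation}
has Cantor spectrum for every irrational $\alpha$. After the work of
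Choi--Elliott--Yui \cite{cey} on Liouville frequencies and of Puig \cite{puig} on
Diophantine ones, it was settled by Avila and Jitomirskaya \cite{aj}. Ge,
Jitomirskaya and You \cite{gjy} later isolated a stable property of the cosine
that suffices for the conclusion. We give a short proof of their theorem.

Throughout, $\alpha$ is irrational and $v(x)=\sum_l v_le^{2\pi ilx}$ is a
non-constant, real, even trigonometric polynomial. The spectrum $\Sigma$ of $H_x$
is the same for all $x\in\T=\R/\Z$ and has no isolated points \cite{as,dam}. For
$z\in\C$ and $\e\in\R$ let
\begin{equation}\label{le}
L_\e(z)=\lim_{n\to\infty}\frac1n\int_\T
\ln\|S_z(x+i\e+(n-1)\alpha)\cdots S_z(x+i\e)\|\,dx,\quad
S_z=\begin{pmatrix}z-v&-1\\1&0\end{pmatrix},
\end{equation}
and put $L=L_0$. By Avila's global theory \cite{avila}, recalled in Section
\ref{global}, $\e\mapsto L_\e(z)$ is even, convex and piecewise affine, with
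slopes in $2\pi\Z$. It is unbounded by Herman's subharmonicity estimate, so it has
a first turning point $\e_1\ge0$.

\begin{Definition}[Type I, \cite{gjy}]
The \emph{T-acceleration} $\bar\omega(E)$ of $E\in\R$ is the slope of $L_\e(E)$
just to the right of $\e_1$, divided by $2\pi$. The energy $E$ is of
\emph{type I} if $\bar\omega(E)=1$; equivalently, if $L_\e(E)$ has slope $2\pi$
on some interval. Let $\Sigma^1$ be the set of type I energies in $\Sigma$. The
operator \eqref{sch} is of \emph{type I} if $\Sigma^1=\Sigma$.
\end{Definition}

\begin{Theorem}[\cite{gjy}]\label{main1}
Let $\alpha$ be irrational and let $v$ be a non-constant even trigonometric
polynomial. If \eqref{sch} is of type I, then $\Sigma$ is a Cantor set.
\end{Theorem}

This is a special case of the local statement.

\begin{Theorem}[\cite{gjy}]\label{main2}
Let $\alpha$ be irrational and let $v$ be a non-constant even trigonometric
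polynomial. Then $\Sigma^1$ is nowhere dense and has no isolated points.
\end{Theorem}

\begin{Remark}
The set $\Sigma^1$ is relatively open in $\Sigma$ and is not claimed to be
closed. Theorem \ref{main2} is the sense in which it is a Cantor set in
\cite{gjy}: its closure, if nonempty, is a Cantor set in the usual sense. Compare
\cite[Theorem 1.2]{gjy2}.
\end{Remark}

\begin{Remark}
The result has since been extended to all analytic $v$ \cite{gjy2} and, where
$L>0$, to all accelerations \cite{gjy3}. Opening of all labelled gaps at type I
energies is proved in \cite{lxz} in the supercritical regime and in \cite{ge} in
the subcritical one. These proofs conjugate a cocycle close to a constant and then
use duality with quantitative error bounds. The multiscale proof of \cite{hsy}
avoids duality, for Diophantine $\alpha$ and $L>0$. We do not reprove these
extensions, and our argument relies on the evenness of $v$.
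\end{Remark}

\begin{Remark}
Apart from textbook facts, the only results we quote are the quantization of the
acceleration and the criterion for uniform hyperbolicity from \cite{avila}, both
for $SL(2,\C)$ cocycles (Theorem \ref{avila}).
\end{Remark}

The proof rests on two general statements, which apply equally to \eqref{sch} and
to its Aubry dual. For $s\in\R$ let $\W_s$ be the space of arrays $A:\Z^2\to\C$
with
\[
\|A\|_s=\sum_{j,l}|A(j,l)|e^{sj}<\infty .
\]
It is a unital Banach algebra under the product of the rotation algebra,
\begin{equation}\label{prod}
(AB)(j,l)=\sum_{j',l'}A(j',l')\,B(j-j',l-l')\,e^{\pi i\alpha(l'j-j'l)} .
\end{equation}
An array encodes the family of matrices
\begin{equation}\label{rep}
A_x(m,n)=\sum_lA(m-n,l)\,e^{2\pi il(x+\frac{m+n}2\alpha)},\qquad m,n\in\Z,
\end{equation}
and $(AB)_x=A_xB_x$. We write
\begin{gather*}
A^T(j,l)=A(-j,l),\qquad A^*(j,l)=\overline{A(-j,-l)},\\
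\tau(A)=A(0,0),\qquad (\partial A)(j,l)=jA(j,l).
\end{gather*}
Call an array $h$ \emph{symmetric} if it is finitely supported, real, and even in
each index. For such $h$ and $\Im z>0$, the array $h-z$ has an inverse $G(z)$ in
$\W_0$ (Lemma \ref{res}). We will compare it with an inverse in another algebra
$\W_\delta$.

From now on $z=E+i\eta$, $\Omega$ is an open disc centered on $\R$,
$I=\Omega\cap\R$, and $\Omega^+=\Omega\cap\{\eta>0\}$.

\begin{Definition}\label{one}
Let $\gamma:\Omega\to[0,\infty)$ be upper semicontinuous. A symmetric array $h$
is \emph{one-channel} on $\Omega$, with \emph{exponent} $\gamma$, if there is
$\delta>0$ such that $h-z$ has an inverse $F(z)$ in $\W_\delta$ for all
$z\in\overline\Omega$, and
\begin{enumerate}
\item[(a)] $\Re\,\tau(F\,\partial h)=1$ on $\Omega$;
\item[(b)] on $\Omega^+$, $\gamma$ is harmonic and
$\partial_\eta\gamma=\Im\,\tau(G-F)$;
\item[(c)] for each $z\in\Omega^+$, almost every $x$ and all $n$,
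$\displaystyle\limsup_{m\to-\infty}\frac{\ln|F_x(m,n)|}{|m|}\le\gamma(z)$.
\end{enumerate}
In this case we put $D(z)=F(z)^T-F(z)$.
\end{Definition}

The name refers to the fact that $G_x-F_x$ then has rank one (Lemma \ref{rank}).
The first ingredient is a reflectionless identity.

\begin{Theorem}\label{kotani}
Let $h$ be one-channel on $\Omega$, with $\gamma=0$ on $I$. Then
\[
\lim_{\eta\downarrow0}\big(G(E+i\eta)+G(E+i\eta)^*\big)=F(E)+F(E)^T,
\]
where each coefficient converges locally uniformly in $E\in I$.
\end{Theorem}

\begin{Corollary}\label{summable}
Under the same assumptions, the arrays $X(f)=\int_If(E)D(E)\,dE$ satisfy
$\|X(f)\|_0\le C\|f\|_{C^4}$ for all $f\in C_c^\infty(I)$.
\end{Corollary}

The second ingredient is a form of Puig's argument that needs no eigenfunctions,
exact or approximate. Here $Ef$ denotes the function $E\mapsto Ef(E)$.

\begin{Theorem}\label{puig}
Let $h$ be one-channel on $\Omega$. Let $Y:C_c^\infty(I)\to\W_0$ be a linear map
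such that, for all $f$,
\[
\|Y(f)\|_0\le C\|f\|_{C^4},\qquad hY(f)=Y(Ef),\qquad Y(f)(j,-l)=-Y(f)(j,l).
\]
Then $Y=0$.
\end{Theorem}

\subsection{Organization of the paper}
Section \ref{strategy} explains the idea and its sources, and Section \ref{pre}
collects background. Section \ref{typeI} relates type I energies to Definition
\ref{one}. Theorems \ref{puig} and \ref{kotani} are proved in Sections
\ref{spuig} and \ref{skotani}, and are combined in Section \ref{final}.

\section{The strategy}\label{strategy}

The outline is that of \cite{aj} and \cite{gjy}. One supposes that the spectrum
contains an interval, gains regularity from Kotani theory, and reaches a
contradiction on the dual side by the Wronskian argument of \cite{puig}. In
\cite{gjy} this takes three steps.
\begin{enumerate}
\item The dual cocycle is shown to be partially hyperbolic with a two-dimensional
center, using the multiplicative Jensen formula of \cite{gjyz}.
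\item Kotani theory is developed for such cocycles. It yields an analytic
conjugacy of the center to rotations.
\item At an energy with resonant rotation number, the rotations are approximately
conjugated to the identity, at scales set by the continued fraction of $\alpha$.
The resulting approximate eigenfunctions enter a quantitative Wronskian argument.
\end{enumerate}
We replace (1) by computing the trace of a finite rank idempotent. From (2) we
keep only the reflectionless identity, which we prove by expanding one square.
Step (3) is not needed, because we integrate over the energy instead of selecting
a resonant one.

The integral $X(f)$ has a simple meaning. For the free Laplacian and $I=(-2,2)$
it is a constant multiple of the Fourier multiplier
$f(2\cos k)\operatorname{sgn}(\sin k)$, that is, the sign of the velocity cut off
in energy. In general $X(f)$ commutes with $h$, is odd in $j$, and has summable
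coefficients. Summability lets us evaluate it on the dual side at the single phase
$x=0$. There it gives an antisymmetric matrix of solutions that tends to zero
along the diagonal. Its Wronskian therefore vanishes, and so does the matrix.

Near a type I energy both the operator $H$ and its dual $\widehat H$ are
one-channel, so the regimes differ only by an exchange of roles.
\begin{center}
\begin{tabular}{c|c|c}
\hline\hline
Regime&Theorem \ref{kotani} is applied to&Theorem \ref{puig} is applied to\\
\hline
subcritical or critical&$H$&$\widehat H$\rule{0pt}{13pt}\\
\hline
supercritical&$\widehat H$\rule{0pt}{13pt}&$H$\\
\hline
\end{tabular}
\end{center}

Several other ideas are borrowed. The proof of Theorem \ref{kotani} is a
rearrangement of the argument of Kotani \cite{kot} and Simon \cite{sim}, and the
normalization \eqref{norm} corresponds to the use of $\ln(1+y)\ge y/(1+y/2)$ in
\cite{sim}. Lemma \ref{var} is a version of the Johnson--Moser formula \cite{jm}.
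The link between Green's functions at complex phases and the dual dynamics comes
from \cite{gjyz}, and Lemma \ref{rank}, whose proof is the usual Toeplitz index
computation, is a resolvent form of the two-dimensional center of
\cite{gjyz,gjy}. Resolvents are also used to describe the dual splitting in
\cite{lwyz}, and in work of Li reported in \cite{ge}. For the almost Mathieu
operator, coefficients of resolvents in the rotation algebra were studied by
Riedel \cite{rie}. No result of these papers is assumed below.

\section{Preliminaries}\label{pre}

\subsection{Lyapunov exponents and uniform hyperbolicity}
For $w\in C^0(\T,\C)$ consider the equation
\begin{equation}\label{eq}
u_{n+1}+u_{n-1}+w(x+n\alpha)u_n=0 .
\end{equation}
The Lyapunov exponent $\LL(w)$ of its transfer matrix cocycle is nonnegative and
upper semicontinuous in $w$. We call $w$ \emph{hyperbolic} if this cocycle is
uniformly hyperbolic.

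The following facts are standard; see \cite{john,dam,avila}. Hyperbolicity is an
open condition in $C^0$. For hyperbolic $w$, equation \eqref{eq} has solutions
$u^\pm$ that decay exponentially at $\pm\infty$. Their directions are transversal
and continuous in $(w,x)$. The operator in \eqref{eq} is then invertible on
$\ell^2(\Z)$. Its Green's function is the symmetric matrix with entries
\[
\frac{u_m^+u_n^-}{u_1^+u_0^--u_0^+u_1^-},\qquad m\ge n,
\]
and these are $O(e^{-c|m-n|})$ uniformly in $x$. Finally, $v-z$ is hyperbolic if
and only if $z\notin\Sigma$.

\begin{Lemma}\label{var}
Let $w$ be hyperbolic and let $g(x)$ be the $(0,0)$ entry of its Green's
function. Then, as $\tilde w\to w$ in $C^0$,
\[
\LL(\tilde w)-\LL(w)=\Re\int_\T(\tilde w-w)g\,dx+o(\|\tilde w-w\|_{C^0}).
\]
\end{Lemma}

\begin{proof}
Take the solution $u^+$ for $w$ and the solution $\tilde u^-$ for $\tilde w$, and
set $W_n=u^+_{n+1}\tilde u^-_n-u^+_n\tilde u^-_{n+1}$. For $\tilde w$ near $w$
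the two directions are uniformly transversal, so
$\frac1n\ln|W_n|\to\LL(\tilde w)-\LL(w)$ as $n\to+\infty$. The two equations give
\[
\frac{W_0}{W_{-1}}=1+(\tilde w-w)(x)\,\frac{u_0^+\tilde u_0^-}{W_{-1}} .
\]
This is a continuous function of $x$ whose value at $x+n\alpha$ is
$W_n/W_{n-1}$. By the ergodic theorem,
$\LL(\tilde w)-\LL(w)=\int_\T\ln|W_0/W_{-1}|\,dx$. It remains to note that
$u_0^+\tilde u_0^-/W_{-1}\to g$ uniformly as $\tilde w\to w$.
\end{proof}

\subsection{Global theory}\label{global}

\begin{Theorem}[{\cite[Theorems 5 and 6]{avila}}]\label{avila}
Let $\alpha$ be irrational and let $S:\C/\Z\to SL(2,\C)$ be holomorphic. The
Lyapunov exponent of $(\alpha,S(\cdot+i\e))$ is a convex, piecewise affine
function of $\e$, with slopes in $2\pi\Z$. If it is positive and affine near
$\e_0$, then $(\alpha,S(\cdot+i\e_0))$ is uniformly hyperbolic.
\end{Theorem}

We rescale the imaginary part of the phase so that the slopes are integers:
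\[
w_{z,s}=v\Big(\cdot+\frac{is}{2\pi}\Big)-z,\qquad
\LL(z,s)=\LL(w_{z,s})=L_{s/2\pi}(z).
\]
This function is even in $s$ for every $z\in\C$. Indeed, since $v$ is even, the
substitution $(x,\e)\mapsto(-x-(n-1)\alpha,-\e)$ reverses the order of the
factors in \eqref{le}. This does not change the norm of the product, because
conjugation by $\operatorname{diag}(1,-1)$ transposes each factor.

\subsection{The rotation algebra and Aubry duality}
Formula \eqref{rep} represents $\W_s$ by bounded operators on
$\ell^1_s=\{u:\sum_m|u(m)|e^{sm}<\infty\}$, and it represents $\W_0$ on
$\ell^2(\Z)$ as well. We have
\begin{equation}\label{cov}
|A_x(m,n)|\le\|A\|_s\,e^{s(n-m)},\qquad A_{x+\alpha}(m,n)=A_x(m+1,n+1).
\end{equation}
The entry $A_x(m,n)$ is continuous in $x$, and its Fourier coefficients are the
numbers $A(m-n,l)$ up to unimodular factors. In particular
$\tau(A)=\int_\T A_x(n,n)\,dx$.

The maps $A\mapsto A^T$ and $A\mapsto A^*$ correspond to the transpose and the
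adjoint of $A_x$. They reverse products, send $\W_s$ isometrically onto
$\W_{-s}$, and fix symmetric arrays. Since inverses in an algebra are unique, in
the setting of Definition \ref{one} we get
\begin{equation}\label{sym}
G^T=G,\qquad F(z)^T=(h-z)^{-1}\text{ in }\W_{-\delta},\qquad
F(E)^*=F(E)^T\quad(E\in I).
\end{equation}

Aubry duality is the rotation $\widehat A(j,l)=A(l,-j)$. It preserves the product
\eqref{prod} and the norm $\|\cdot\|_0$, and it is an involution on symmetric
arrays. The operator \eqref{sch} corresponds to the symmetric array $H$ with
$H(\pm1,0)=1$, $H(0,l)=v_l$ and all other entries zero. Its dual is
\[
(\widehat H_xu)_n=\sum_jv_ju_{n-j}+2\cos2\pi(x+n\alpha)\,u_n .
\]

\begin{Lemma}\label{res}
Let $h$ be symmetric. For $\eta>0$, $h-z$ has an inverse $G(z)$ in $\W_0$, and
\begin{equation}\label{ward}
\Im\,\tau(G)=\eta\sum_{j,l}|G(j,l)|^2 .
\end{equation}
For $f\in C_c^\infty(I)$ we have
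$\big\|\int f(E)G(E+i\eta)\,dE\big\|_0\le C\|f\|_{C^4}$, with $C$ independent of
$f$ and $\eta$.
\end{Lemma}

\begin{proof}
Let $h$ be supported in $[-d,d]^2$, let $t\in\R$, and put
$N=\lceil6\|h\|_0|t|\rceil$. The terms of order at most $N$ in the exponential
series of $e^{-ith}$ are supported in $[-dN,dN]^2$. The other terms have total
norm at most $\sum_{k>N}(e\|h\|_0|t|/k)^k\le1$. Every coefficient of $e^{-ith}$
has modulus at most $1$, because $e^{-ith_x}$ is unitary. Hence
\[
\|e^{-ith}\|_0\le(2dN+1)^2+1\le C(1+|t|)^2 .
\]
So $G(z)=i\int_0^\infty e^{itz}e^{-ith}\,dt$ converges in $\W_0$ and inverts
$h-z$. The last claim follows from this formula, since
$|\int f(E)e^{itE}dE|\le C\|f\|_{C^4}(1+|t|)^{-4}$. To get \eqref{ward},
integrate the resolvent identity $\Im G_x(0,0)=\eta\sum_m|G_x(m,0)|^2$ over $x$.
\end{proof}

\section{Type I operators}\label{typeI}

\subsection{The operator and its dual are one-channel}

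\begin{Proposition}\label{both}
Let $E_0$ be of type I. There are a disc $\Omega$ centered at $E_0$ and a
continuous function $\ell:\Omega\to\R$ such that
\begin{enumerate}
\item $H$ is one-channel on $\Omega$ with exponent $L$;
\item $\widehat H$ is one-channel on $\Omega$ with exponent
$\widehat L=L-\ell$;
\item every $E\in I$ is of type I, and $\min\{L,\widehat L\}=0$ on
$\Sigma\cap I$.
\end{enumerate}
\end{Proposition}

\begin{proof}
(1) This holds on any disc. Let $U$ be the array with a single entry $1$ at
$(1,0)$. Then $H-z=U(1+R)$ with $R$ supported in $j\le-1$, so $\|R\|_\delta<1$ on
$\overline\Omega$ when $\delta$ is large. The Neumann series gives an inverse
$F\in\W_\delta$ with $F-U^{-1}$ supported in $j\le-2$. Thus
$\tau(F\,\partial H)=1$, which is (a), and $\tau(F)=0$. By Lemma \ref{var},
\begin{equation}\label{dL}
dL=-\Re\big(\tau(G)\,dz\big)\qquad(\eta>0).
\end{equation}
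Since $\tau(G)$ is holomorphic, this gives (b). The column $F_x(\cdot,n)$ solves
$H_xu=zu$ to the left of $n$, so (c) follows from the Furstenberg--Kesten theorem.

(2) Choose a new $\delta>0$ near which $\LL(E_0,\cdot)$ has slope $1$. Then
$\LL(E_0,\delta)>0$, so $w_{E_0,\delta}$ is hyperbolic by Theorem \ref{avila}.
Choose $\Omega$ and $\kappa\in(0,\delta)$ so small that $w_{z,s}$ is hyperbolic
for $z\in\overline\Omega$ and $|s-\delta|\le\kappa$. On this connected set
$\partial_s\LL$ is continuous by Lemma \ref{var}, and it is an integer, so it
equals $1$. By evenness and convexity, the only possible slopes of $\LL(z,\cdot)$
on $[0,\delta+\kappa]$ are $0$ and $1$. Hence
\begin{equation}\label{max}
\LL(z,s)=\max\{L(z),\,\ell(z)+s\}\quad(0\le s\le\delta+\kappa),\qquad
\ell(z):=\LL(z,\delta)-\delta .
\end{equation}
The function $\ell$ is continuous by Lemma \ref{var}, and the turning point is
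$\widehat L(z)=L(z)-\ell(z)\in[0,\delta)$.

Fix $z\in\overline\Omega$. By \eqref{max} and Theorem \ref{avila}, $w_{z,s}$ is
hyperbolic for all $s\in(\widehat L(z),\delta+\kappa)$. So $(H_x-z)^{-1}$ exists
for all complex $x$ with $2\pi\Im x$ in this interval. It is holomorphic and
$1$-periodic in $x$, and it satisfies the covariance relation in \eqref{cov}.
Expanding its entries in Fourier series, we can therefore write it in the form
\eqref{rep} with a single array $A$, and $A(H-z)=(H-z)A=1$. Computing the
coefficients on the line $2\pi\Im x=s$ gives
\[
|A(j,l)|\,e^{-sl}\le C_se^{-c_s|j|}.
\]
Applying this bound at two values on either side of $s$, we see that
$F:=\widehat A$ lies in $\W_s$ for every $s\in(\widehat L(z),\delta]$. It inverts
$\widehat H-z$, and (c) follows from \eqref{cov}. Lemma \ref{var}, with
$g(x)=\sum_lA(0,l)e^{-\delta l}e^{2\pi ilx}$, gives
\[
1=\partial_s\LL(z,\delta)=\Re\sum_l l\,v_lA(0,l)
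=\Re\,\tau(F\,\partial\widehat H),
\qquad d\ell=-\Re\big(\tau(F)\,dz\big).
\]
The first identity is (a). The second, together with \eqref{dL} and
$\tau(\widehat G)=\tau(G)$, gives (b).

(3) The first claim follows from \eqref{max}. If $L(E)>0$ and $\widehat L(E)>0$,
then $\LL(E,\cdot)$ is a positive constant near $s=0$. By Theorem \ref{avila},
$v-E$ is then hyperbolic, so $E\notin\Sigma$.
\end{proof}

\subsection{The difference of two inverses}
Let $h$ be symmetric. Let $\chi_k$ be the indicator function of $[k,\infty)$, and
let $J_k=h_x\chi_k-\chi_kh_x$ be the Wronskian form at $k$:
\[
J_k(m,n)=h_x(m,n)\big(\chi_k(n)-\chi_k(m)\big).
\]
This matrix is antisymmetric. Its entries are bounded uniformly in $k$ and vanish
outside a fixed distance from $(k,k)$.

\begin{Lemma}\label{green}
Let $A\in\W_s$ and $B\in\W_{s'}$ be inverses of $h-z$. If $h_xu=zu$,
$\chi_ku\in\ell^1_s$ and $(1-\chi_k)u\in\ell^1_{s'}$, then $u=(A_x-B_x)J_ku$.
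\end{Lemma}

\begin{proof}
We have $J_ku=(h_x-z)\chi_ku=-(h_x-z)(1-\chi_k)u$. Hence $A_xJ_ku=\chi_ku$ and
$B_xJ_ku=-(1-\chi_k)u$.
\end{proof}

\begin{Lemma}\label{rank}
Let $h$ be one-channel on $\Omega$ and let $x\in\T$.
\begin{enumerate}
\item For $z\in\Omega^+$ the matrix $K_x=G_x-F_x$ has rank one. If $u$ is a
nonzero column of $K_x$, then $0\neq\chi_ku\in\ell^1_0$ for every $k$.
\item For $E\in I$ the antisymmetric matrix $D(E)_x$ has rank at most two.
\end{enumerate}
\end{Lemma}

\begin{proof}
Each column $u$ of $K_x$ solves $h_xu=zu$ and lies in $\ell^1_0+\ell^1_\delta$.
So $\chi_ku\in\ell^1_0$ and $(1-\chi_k)u\in\ell^1_\delta$, and Lemma \ref{green}
gives $u=K_xJ_ku$. If $\chi_ku=0$, then $J_ku=0$ and hence $u=0$.

It also follows that $K_xJ_0$ is a finite rank idempotent whose range is the
column space of $K_x$. The rank of $K_x$ is therefore $\tr(K_xJ_0)$. This integer
is continuous in $x$, so it equals its mean. Since
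$\sum_n(\chi_0(n)-\chi_0(n+j))=-j$, the mean is
\[
\int_\T\tr(K_xJ_0)\,dx=-\sum_{j,l}j\,h(j,l)K(-j,-l)
=\tau(F\,\partial h)-\tau(G\,\partial h).
\]
The last term vanishes because $G$ is even and $\partial h$ is odd in $j$. By (a)
the rank is $1$.

Since $G^T=G$, we have $D=K-K^T$ on $\Omega^+$. So all $3\times3$ minors of $D_x$
vanish on $\Omega^+$, and by continuity they vanish on $I$.
\end{proof}

\section{Puig's argument at phase zero. Proof of Theorem \ref{puig}}\label{spuig}

In this section all matrices are taken at $x=0$, and we write $D$ for $D(E)_0$.
Let $\mathcal B$ be the Banach space of linear functionals on $C_c^\infty(I)$ that
are bounded in the $C^4$ norm. Multiplication by $g\in C^\infty(\overline I)$ acts
on $\mathcal B$ with norm at most $C\|g\|_{C^4}$. Define a matrix $Z$ with entries
in $\mathcal B$ by
\begin{equation}\label{Z}
Z(m,n)(f)=Y(f)_0(m,-n)=\sum_lY(f)(m+n,l)\,e^{\pi il(m-n)\alpha}.
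\end{equation}
The three hypotheses on $Y$ say, in order, that the entries of $Z$ are uniformly
bounded in $\mathcal B$, that $h_0Z=EZ$, and that $Z$ is antisymmetric.

Apply Lemma \ref{green} to the columns of $Z$, with $A=F(E)^T\in\W_{-\delta}$ and
$B=F(E)\in\W_\delta$. Its proof remains valid for bounded $\mathcal B$-valued
sequences. Indeed, $F$ is holomorphic near $\overline\Omega$ with values in
$\W_\delta$, so by \eqref{cov} the $C^4$ norm of $E\mapsto F(E)_0(m,n)$ is at most
$Ce^{\delta(n-m)}$, and all the series converge absolutely in $\mathcal B$. We
obtain $Z=DJ_kZ$ for every $k$. Since $Z$, $D$ and $J_k$ are antisymmetric,
transposing gives $Z=ZJ_kD$. Hence
\[
Z=D\,(J_kZJ_k)\,D .
\]

By Lemma \ref{rank}, for each $E\in I$ there are sequences $p,q$ with
$D=pq^T-qp^T$. For any finitely supported antisymmetric matrix $Q$ we have
$p^TQp=q^TQq=0$, and so
\[
DQD=(q^TQp)\,D=\tfrac12\tr(DQ)\,D .
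\]
By linearity, the equality of the outer terms also holds when $Q$ has entries in
$\mathcal B$. Taking $Q=J_kZJ_k$ and using $DJ_kZ=Z$, we find
\begin{equation}\label{wr}
Z=\tfrac12\tr(ZJ_k)\,D\qquad\text{for every }k .
\end{equation}

Now let $k\to\infty$. For each $f$, formula \eqref{Z} and $Y(f)\in\W_0$ show that
$Z(m,n)(f)\to0$ as $m+n\to\infty$. Thus $\tr(ZJ_k)$ tends to zero on every test
function, and \eqref{wr} gives $Z=0$.

This means that $Y(f)_x=0$ for $x=0$. By \eqref{cov} the same holds for
$x\in\alpha\Z$, and by continuity it holds for all $x\in\T$. Therefore
$Y(f)=0$.\qed

\section{Kotani theory for one-channel operators. Proof of Theorem
\ref{kotani}}\label{skotani}

\subsection{The reflectionless identity}
The function $\gamma$ is nonnegative, upper semicontinuous and zero on $I$, so it
tends to zero at each point of $I$. By Schwarz reflection, its restriction to
$\Omega^+$ extends to a harmonic function on $\Omega$ that is odd in $\eta$. Hence
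$\gamma/\eta$ and $\partial_\eta\gamma$ have a common continuous limit $\rho(E)$ as
$\eta\downarrow0$. By \eqref{sym}, $\tau(F(E))$ is real. With $K=G-F$, condition
(b) therefore gives
\begin{equation}\label{three}
\frac{\gamma(z)}\eta\to\rho(E),\qquad\Im\,\tau(K)\to\rho(E),\qquad
\Im\,\tau(G)\to\rho(E).
\end{equation}
Here and below, limits are taken as $\eta\downarrow0$ and are locally uniform in
$E\in I$.

Fix an integer $M\ge1$ and let $z\in\Omega^+$. By Lemma \ref{rank} we can write
\begin{equation}\label{norm}
K_x(m,n)=i\,\phi(m)\overline{\psi(n)},\qquad\eta(\sigma_0+\sigma_M)=1,
\qquad\text{where }\sigma_k=\sum_{m\ge k}|\phi(m)|^2\in(0,\infty).
\end{equation}
This determines $\phi$ and $\psi$ up to a common unimodular factor, and locally
they can be chosen continuous in $x$. Let $\|\cdot\|$ and
$\langle\cdot,\cdot\rangle$ denote the norm and the inner product of
$\ell^2(\{0,\dots,M-1\})$. We estimate the three terms in the expansion of
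$\int_\T\|\phi-\psi\|^2dx$.

\smallskip\noindent\emph{The mixed term.} By \eqref{norm},
\begin{equation}\label{t1}
\int_\T\Re\langle\psi,\phi\rangle\,dx
=\sum_{n=0}^{M-1}\int_\T\Im K_x(n,n)\,dx=M\,\Im\,\tau(K).
\end{equation}

\smallskip\noindent\emph{The term $\|\phi\|^2$.} The function
$r(x)=\ln(\sigma_0/\sigma_M)$ is continuous and nonnegative. By \eqref{cov},
\[
\sum_{k=1}^Nr(x-kM\alpha)=\ln\frac{\sigma_{-NM}}{\sigma_0}.
\]
By (c) and the boundedness of $G_x$, for almost every $x$ the right side is at
most $2NM\gamma(z)+o(N)$. The ergodic theorem gives
$\int_\T r\,dx\le2M\gamma(z)$. By \eqref{norm},
\[
\|\phi\|^2=\frac1\eta\cdot\frac{\sigma_0-\sigma_M}{\sigma_0+\sigma_M}
=\frac1\eta\tanh\frac r2\le\frac r{2\eta},
\]
and therefore
\begin{equation}\label{t2}
\int_\T\|\phi\|^2dx\le M\,\frac{\gamma(z)}\eta .
\end{equation}

\smallskip\noindent\emph{The term $\|\psi\|^2$.} By \eqref{norm},
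\[
\|\psi\|^2=\eta\sum_{n=0}^{M-1}\sum_m(\chi_0+\chi_M)(m)\,|K_x(m,n)|^2 .
\]
Parseval's identity gives $\int_\T\|\psi\|^2dx=\mathcal N(K)^2$, where
$\mathcal N$ is the seminorm
\[
\mathcal N(A)^2=\eta\sum_{j,l}c_j|A(j,l)|^2,\qquad
c_j=\sum_{n=0}^{M-1}(\chi_0+\chi_M)(n+j)=
\begin{cases}0,&j\le-M,\\M+j,&|j|\le M,\\2M,&j\ge M.\end{cases}
\]
Since $c_j+c_{-j}=2M$ and $G$ is even in $j$, \eqref{ward} gives
$\mathcal N(G)^2=M\,\Im\,\tau(G)$. Since $c_j=0$ for $j\le-M$, we have
$\mathcal N(F)^2\le2M\eta\,e^{2\delta M}\|F\|_\delta^2\to0$. Hence
\begin{equation}\label{t3}
\int_\T\|\psi\|^2dx=M\,\Im\,\tau(G)+o(1).
\end{equation}

\smallskip
Combining \eqref{t1}--\eqref{t3} with \eqref{three}, we obtain
\[
\int_\T\|\phi-\psi\|^2dx\le M(\rho-2\rho+\rho)+o(1)=o(1).
\]
For $0\le m,n<M$,
\[
(K+K^*)_x(m,n)=i\,\phi(m)\overline{(\psi-\phi)(n)}
-i\,(\psi-\phi)(m)\overline{\phi(n)},
\]
and this tends to zero in $L^1(\T)$ by the Cauchy--Schwarz inequality and
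\eqref{t2}. Thus $(K+K^*)(j,l)\to0$ whenever $|j|<M$. Since $M$ is arbitrary, and
$F(z)+F(z)^*\to F(E)+F(E)^T$ coefficientwise by \eqref{sym}, Theorem \ref{kotani}
follows.\qed

\subsection{Proof of Corollary \ref{summable}}
By Theorem \ref{kotani}, Lemma \ref{res} and Fatou's lemma,
\[
\Big\|\int_If\,(F+F^T)\,dE\Big\|_0\le C\|f\|_{C^4}.
\]
Moreover $\sum_{j\ge0}\sum_l|F(j,l)|\le\|F\|_\delta$ is bounded on $I$. Since
$D=(F+F^T)-2F$, it follows that
$\sum_{j\ge0}\sum_l|X(f)(j,l)|\le C\|f\|_{C^4}$. The same bound holds for the sum
over $j<0$, because $X(f)$ is odd in $j$.\qed

\section{Proof of Theorem \ref{main2}}\label{final}

By Proposition \ref{both}, $\Sigma^1$ is relatively open in $\Sigma$. Since
$\Sigma$ has no isolated points, neither does $\Sigma^1$.

Suppose that the closure of $\Sigma^1$ contains an open interval. This interval
lies in $\Sigma$ and contains a type I energy $E_0$. Take $\Omega$ as in
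Proposition \ref{both}, so small that $I\subset\Sigma$. On $I$ we have
$\min\{L,\widehat L\}=0$ and $L-\widehat L=\ell$. If $\ell\le0$ on $I$, then $L=0$
on $I$. Otherwise we replace $\Omega$ by a subdisc, centered on $\R$, on which
$\ell>0$, and then $\widehat L=0$ on $I$.

In either case one of the arrays $H,\widehat H$, call it $h$, is one-channel on
$\Omega$ with exponent zero on $I$. The other one is $\widehat h$, and it is also
one-channel on $\Omega$. Let $F$, $D$ and $X$ be associated with $h$. By
\eqref{sym} we have $(h-E)D(E)=0$, so $hX(f)=X(Ef)$. Also, $X(f)$ is odd in $j$.
Hence $Y(f)=\widehat{X(f)}$ satisfies $\widehat hY(f)=Y(Ef)$ and is odd in $l$.
Corollary \ref{summable} gives $\|Y(f)\|_0\le C\|f\|_{C^4}$.

Theorem \ref{puig}, applied to $\widehat h$, now shows that $Y=0$. Thus $D(E)=0$
for all $E\in I$. But by (a),
\[
\Re\,\tau(D\,\partial h)=-2\,\Re\,\tau(F\,\partial h)=-2 .
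\]
This contradiction proves Theorem \ref{main2}. If $\Sigma^1=\Sigma$, this set is
also compact and nonempty, which gives Theorem \ref{main1}.\qed

\end{document}
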